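\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Classification for Stein-Weiss equations]{On the classification of positive solutions of the critical elliptic equation with a Stein-Weiss type convolution part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of
$$
-\Delta u=\frac{1}{|x|^{\alpha}}\left(\int_{\R^{N}}\frac{u(y)^{2_{\alpha,\mu}^{\ast}}}{|x-y|^{\mu}|y|^{\alpha}}dy\right)u^{2_{\alpha,\mu}^{\ast}-1},\qquad x\in\R^{N}\setminus\{0\},
$$
without any assumption on their energy or growth. For $\alpha>0$ and $2\alpha+\mu<N+2$, every solution is radial, and it is either a dilation of one extremal function or comparable to $|x|^{-(N-2)/2}$. In this whole range, the singular solutions with small necksize form a one-parameter family of periodic Fowler solutions. We determine all singular solutions when $\mu=N-2$, when $N-\mu$ is even and $2\alpha+\mu\geq4$, and for every $\mu$ when $\alpha$ is close enough to the upper end of its range.
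\end{abstract}
\maketitle

\section{Introduction and main results}

Stein and Weiss found the following doubly weighted form of the Hardy-Littlewood-Sobolev inequality.

\begin{Prop}\cite{SW}
Let $1<q,r<\infty$, $0<\mu<N$, $0\le\alpha+\beta\le N-\mu$, $\alpha<N-\frac Nq$, $\beta<N-\frac Nr$ and $\frac1q+\frac1r+\frac{\alpha+\beta+\mu}{N}=2$. Then
$$
\int_{\R^N}\int_{\R^N}\frac{|f(x)h(y)|}{|x|^{\alpha}|x-y|^{\mu}|y|^{\beta}}dxdy\le C|f|_q|h|_r .
$$
\end{Prop}

Put $p=2^*_{\alpha,\mu}=\frac{2N-2\alpha-\mu}{N-2}$. For $\alpha=\beta$, this inequality and the Sobolev inequality lead to the problem
\begin{equation}\label{min}
S_{\alpha,\mu}=\inf\left\{\int_{\R^N}|\nabla u|^2dx:\ u\in D^{1,2}(\R^N),\ \int_{\R^N}\int_{\R^N}\frac{|u(x)|^p|u(y)|^p}{|x|^\alpha|x-y|^\mu|y|^\alpha}dxdy=1\right\}
\end{equation}
and to its Euler-Lagrange equation
\begin{equation}\label{eq}
-\Delta u=\frac{1}{|x|^{\alpha}}\left(\int_{\R^{N}}\frac{u(y)^{p}}{|x-y|^{\mu}|y|^{\alpha}}dy\right)u^{p-1}.
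\end{equation}
Du, Gao and Yang \cite{DGY} proved that $S_{\alpha,\mu}$ is attained when $\alpha\geq0$ and $2\alpha+\mu\le N$. They also proved that positive solutions in $D^{1,2}(\R^N)$ are radial when $2\alpha+\mu\le\min\{N,4\}$, and bounded in part of this range. Chen and Zha \cite{CZ} obtained extremals for a version with a weighted gradient, and Gu and Yang \cite{GY} studied uniqueness for a critical Choquard equation with a Hardy potential.

For the local equation $-\Delta u=u^{\frac{N+2}{N-2}}$ no energy assumption is needed. By the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, a positive solution in $\R^N\setminus\{0\}$ is either an extremal of the Sobolev inequality or $|x|^{-(N-2)/2}$ times a periodic function of $\log|x|$. Higher order and fractional analogues can be found in \cite{FK,K,HO} and the references there. For \eqref{eq} with $\alpha=0$, the regular solutions are the explicit bubbles, see \cite{DY,AFPY}. The work closest to ours is that of Feng and Yang \cite{FY}, also for $\alpha=0$. They proved that singular solutions are radial and comparable to $|x|^{-(N-2)/2}$, and they constructed periodic ones. They classified the singular solutions when $\mu\geq N-2$, and when $N-\mu$ is even and $\mu\geq4$.

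We look for such a classification in the presence of the weights, which destroy the translation invariance and, in general, the explicit solution. Throughout the paper
\begin{equation}\label{range}
N\geq3,\qquad 0<\mu<N,\qquad \alpha\geq0,\qquad 2\alpha+\mu<N+2,
\end{equation}
the last condition being $p>1$. A \emph{positive solution} is a positive function $u\in C^2(\R^N\setminus\{0\})$ that satisfies \eqref{eq} at every $x\neq0$. We write
$$
\kappa=\frac{N-2}{2},\qquad m(u)=\inf_{x\neq0}|x|^{\kappa}u(x),
$$
and call $m(u)$ the \emph{necksize}. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{thm}\label{T1}
Assume \eqref{range} and $\alpha>0$. There is a positive solution $U\in D^{1,2}(\R^N)$ with the following property. Every positive solution $u$ of \eqref{eq} is radially symmetric about the origin, and

$(1)$ if $m(u)=0$, then $u(x)=\tau^{\kappa}U(\tau x)$ for some $\tau>0$;

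$(2)$ if $m(u)>0$, then $m(u)\le|x|^\kappa u(x)\le C(N,\alpha,\mu)$ for all $x\ne0$.

\noindent The infimum \eqref{min} is attained, and only by multiples of dilations of $U$. Moreover $U(x)=|x|^{2-N}U(x/|x|^2)$, and for $|x|\le\frac12$,
$$
U(x)\asymp1\ \ (\alpha<2),\qquad U(x)\asymp\big|\log|x|\big|^{\frac{N-2}{\mu}}\ \ (\alpha=2),\qquad U(x)\asymp|x|^{-\frac{(N-2)(\alpha-2)}{2\alpha+\mu-4}}\ \ (\alpha>2).
$$
\end{thm}

In particular, a solution that is bounded near the origin is an extremal, whatever is known about it at infinity. The upper limit in \eqref{range} is optimal for \eqref{min}, see Subsection 2.4.

We call the solutions with $m(u)>0$ \emph{singular}. The simplest is $c_0|x|^{-\kappa}$, with $c_0$ given in \eqref{c0}. A \emph{Fowler solution} is a solution $|x|^{-\kappa}w(\log|x|)$ with $w$ periodic and nonconstant. The next theorem holds for all parameters. For $\alpha=0$ it covers the orders left open in \cite{FY}, when the necksize is small.

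\begin{thm}\label{T2}
Assume \eqref{range}. There are $T_0,m_0>0$ and, for each $T\geq T_0$, a Fowler solution $u^T=|x|^{-\kappa}w^T(\log|x|)$, with $w^T$ even and of least period $T$, such that $m(u^T)\to0$ as $T\to\infty$ and the following holds. Every positive solution with $0<m(u)<m_0$ is a dilation of exactly one $u^T$.
\end{thm}

In three cases we remove the restriction on the necksize.

\begin{thm}\label{T3}
For every $N\geq3$ and $0<\mu<N$ there is $\alpha_0(N,\mu)<\frac{N+2-\mu}{2}$ with the following property. Assume \eqref{range} and one of the conditions

$(C1)$ $\mu=N-2$;

$(C2)$ $N-\mu$ is an even integer and $2\alpha+\mu\geq4$;

$(C3)$ $\alpha\geq\alpha_0(N,\mu)$.

\noindent Then for each $c\in(0,c_0)$ there is exactly one Fowler solution $u_c=|x|^{-\kappa}w_c(\log|x|)$ with $w_c(0)=\min w_c=c$. The function $w_c$ is even and strictly increasing on its first half period. Every singular solution is $c_0|x|^{-\kappa}$ or a dilation of some $u_c$. Hence for $\alpha>0$ the positive solutions of \eqref{eq} are exactly the dilations of
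$$
U,\qquad c_0|x|^{-\kappa},\qquad u_c\quad(0<c<c_0).
$$
\end{thm}

We expect Theorem \ref{T3} to hold under \eqref{range} alone, but we do not prove this. Outside $(C1)$--$(C3)$ and the cases treated in \cite{FY}, the periodicity of solutions with $m(u)\geq m_0$ remains open. The numbers $m_0$ and $\alpha_0$ come from compactness arguments and are not explicit.

Several ideas are borrowed. The symmetry proof uses moving spheres in integral form \cite{CLO,Li}. The conserved energy \eqref{H} and the bounds of Lemma \ref{apriori} are taken from \cite{FY}. Order preservation by a normalized Riesz potential, and the log-concavity of its radial kernel, were used for the subcritical Choquard equation by Xia, Zhang and Zhang \cite{XZZ} and by Ma \cite{Ma}. We combine this order with the sliding method \cite{BN}. The reduction of periodicity to the uniqueness of a Cauchy problem follows \cite{FK,K,FY}. For $(C2)$ we use a cyclic system as in \cite{K,FY}, the sign count of \cite{MS}, and a standard argument with invariant cones, compare \cite{BG}.

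The paper is arranged as follows. In Section 2 we prove symmetry, reduce the equation to the line, derive universal two-sided bounds and prove Theorem \ref{T1}. Section 3 treats singular solutions. There we first prove Theorem \ref{T2}, then give a linear criterion for the complete classification and verify it under $(C2)$ and $(C3)$.

\section{General positive solutions}

\subsection{Symmetry}

\begin{lem}\label{sym}
Let $u$ be a positive solution. If $\alpha>0$ or $m(u)>0$, then $u$ is radially symmetric about the origin.
\end{lem}

\begin{proof}
Put $\rho=|x|^{-\alpha}$, $v=|x|^{-\mu}*(\rho u^p)$ and $f=\rho vu^{p-1}=-\Delta u$. Since $u$ is positive and superharmonic in $\R^N\setminus\{0\}$, the Riesz decomposition gives
$$
u=c_N|x|^{2-N}*f+c_1|x|^{2-N}+c_2,\qquad c_1,c_2\geq0 .
$$
Fix $x_0\neq0$ and $0<r<|x_0|$. Let $B=B_r(x_0)$ and let $x^r$ be the inversion of $x$ in $\partial B$. Define $u_r,\rho_r,v_r,f_r$ by composing with the inversion and multiplying by $r/|x-x_0|$ to the powers $N-2$, $2\alpha$, $\mu$, $N+2$ respectively. Then $f_r=\rho_rv_ru_r^{p-1}$. We use the identity
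$$
|x-x_0|^2|x^r-y|^2-r^2|x-y|^2=(r^2-|x-x_0|^2)(r^2-|y-x_0|^2).
$$
With $y=0$ it gives $\rho\le\rho_r$ in $B$, strictly if $\alpha>0$. It also shows that $c_1|x|^{2-N}+c_2$ is at most its Kelvin transform in $B$. For $x,y\in B$ it shows that
$$
K_\gamma(x,y)=|x-y|^{-\gamma}-\big(r^{-1}|x-x_0||x^r-y|\big)^{-\gamma}
$$
lies between $0$ and $|x-y|^{-\gamma}$, and is positive. Inverting the integrals over $\R^N\setminus B$, we get in $B$
\begin{equation}\label{ms}
v-v_r=\int_BK_\mu(\cdot,y)(\rho u^p-\rho_ru_r^p)dy,\qquad u-u_r\le c_N\int_BK_{N-2}(\cdot,y)(f-f_r)dy .
\end{equation}

Let $\varphi=(u-u_r)_+\one_B$ and $E_r=\{\varphi>0\}$. For $r\le r_1<|x_0|$, the functions $u,1/u,v,\rho$ are bounded on $B$ uniformly in $r$. Hence $(v-v_r)_+\le C|x|^{-\mu}*\varphi$ and $f-f_r\le C\varphi+C(v-v_r)_+$ in $B$. By \eqref{ms},
$$
|\varphi|_\infty\le C\big(|E_r|^{2/N}+|E_r|^{(N-\mu)/N}\big)|\varphi|_\infty .
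$$
So $\varphi=0$ whenever $|E_r|$ is small, in particular for small $r$.

Suppose $u\le u_r$ in $B$. Then $v\le v_r$ and $f\le f_r$. Also $f\not\equiv f_r$, either because $\rho<\rho_r$, or because $m(u)>0$ makes $u_r$ unbounded near the image of the origin. By \eqref{ms}, $u<u_r$ a.e.\ in $B$, and therefore $|E_{r'}|\to0$ as $r'\to r$. The set of $r$ with $|E_r|=0$ is thus nonempty, open and closed in $(0,|x_0|)$.

Take $x_0=Re$ with $|e|=1$, let $r\uparrow R$ and then $R\to\infty$. We obtain $u(x)\le u(x-2(x\cdot e)e)$ for $x\cdot e>0$. As $e$ is arbitrary, $u$ is radial.
\end{proof}

\subsection{The equation on the line}
Put $a=\mu/2$ and $s=(N-\mu)/2$, so that
\begin{equation}\label{ids}
p\kappa=N-a-\alpha,\qquad a-(2-p)\kappa=2-\alpha,\qquad \kappa=a+s-1 .
\end{equation}
For radial $u$ let $w(t)=e^{\kappa t}u(e^t)$. In polar coordinates \eqref{eq} becomes
\begin{equation}\label{1d}
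-w''+\kappa^2w=(k*w^p)w^{p-1}\ \text{ on }\R,\qquad k(t)=\int_{\mathbb S^{N-1}}(2\cosh t-2\theta_1)^{-a}d\theta .
\end{equation}
A positive $C^2$ solution of \eqref{1d} is called a \emph{profile}. Dilations of $u$ correspond to translations of $w$. We always write
$$
g=w^p,\qquad z=k*g,\qquad F=zw^{p-1},\qquad Z=F/w,\qquad G(t)=\frac{e^{-\kappa|t|}}{2\kappa}.
$$
The kernel $k$ is even and decreasing in $|t|$. As $t\to\infty$ we have $e^{at}k\to\omega_{N-1}$ and $e^{at}k'\to-a\omega_{N-1}$, where $\omega_{N-1}=|\mathbb S^{N-1}|$.

\begin{lem}\label{kernel}
The kernel $k$ is integrable, and log-concave if $s\geq1$. If $s>1$, then $k_1=a^2k-k''$ is nonnegative and $\int k_1e^{\gamma|t|}<\infty$ for $\gamma<a+2$. If $s$ is an integer, $k$ is a positive multiple of the Green function of $\prod_{i=0}^{s-1}((a+2i)^2-\partial_t^2)$.
\end{lem}

\begin{proof}
Expanding the spherical mean gives $k(t)=\omega_{N-1}e^{-at}\,{}_2F_1(a,1-s;a+s;e^{-2t})$ for $t>0$. By Euler's integral, $k$ is a positive multiple of $\beta*\beta(-\cdot)$, where
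$$
\beta(t)=e^{-at}(1-e^{-2t})^{s-1}\one_{\{t>0\}} .
$$
The function $\beta$ is integrable. It is log-concave for $s\geq1$, and convolution preserves log-concavity. For $s>1$, $\beta'+a\beta=2(s-1)e^{-(a+2)t}(1-e^{-2t})^{s-2}\one_{\{t>0\}}$. For integer $s$, the Laplace transform of $\beta$ is a multiple of $\prod_{i<s}(\zeta+a+2i)^{-1}$.
\end{proof}

The only constant profile is
\begin{equation}\label{c0}
c_0=(\kappa^2/\bar k)^{1/(2p-2)},\qquad\text{where }\bar k=\int_\R k .
\end{equation}
Since $\int_0^\infty r|k'(r)|dr=\bar k/2$, we can define for bounded $w$
\begin{equation}\label{H}
H(w)=\frac{w'(t)^2-\kappa^2w(t)^2}{2}+\frac{z(t)g(t)-\Pi(t)}{p},\qquad \Pi(t)=\iint_{\tau<t<\sigma}|k'(\sigma-\tau)|g(\tau)g(\sigma)d\tau d\sigma .
\end{equation}

\begin{lem}\label{apriori}
Every profile satisfies $|w'|<\kappa w$, $w^{2p-2}+Z\le C(N,\mu)$ and $w=G*F$. The profiles together with $0$ form a compact subset of $C^2_{loc}(\R)$. On this set $H$ is independent of $t$ and continuous.
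\end{lem}

\begin{proof}
The function $y=w'/w$ satisfies $y'=\kappa^2-y^2-Z<\kappa^2-y^2$. If $|y|\geq\kappa$ somewhere, $y$ blows up in finite time in one direction. So $|y|<\kappa$. Consequently $z\geq cw^p$ and $\int_t^{t+1}Z\le\kappa^2+2\kappa$, which bounds $w^{2p-2}$. Then $|z'|=|k*g'|\le p\kappa z$. Hence $\log z$, $\log F$ and $\log Z$ are uniformly Lipschitz, and $Z$ is bounded.

Boundedness gives $w=G*F$. Compactness and the continuity of $H$ follow from the Arzel\`a-Ascoli theorem and dominated convergence. Finally,
$$
\Pi'(t)=g(t)\int_0^\infty|k'(r)|\big(g(t+r)-g(t-r)\big)dr=g(t)z'(t),
$$
and so $H'=0$ by \eqref{1d}.
\end{proof}

From $w=G*F$ we also obtain
\begin{equation}\label{AB}
\kappa w(t)\pm w'(t)=\int_0^\infty e^{-\kappa r}F(t\pm r)dr .
\end{equation}

\subsection{Asymptotic behavior}
If $\alpha\geq2$, then $p<2$ and $s>1$ by \eqref{ids}. Define
$$
\lambda=\begin{cases}\kappa,&\alpha\le2,\\ \frac{a}{2-p},&\alpha\geq2,\end{cases}
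\qquad
\Psi(r)=\begin{cases}e^{-\lambda r},&\alpha\neq2,\\ (1+r)^{\frac1{2-p}}e^{-\kappa r},&\alpha=2.\end{cases}
$$
Note that $a<\lambda<\kappa$ for $\alpha>2$. Let $d$ be the distance to any nonempty closed subset of $\R$. For distinct $\beta,\gamma>0$,
\begin{equation}\label{conv}
e^{-\gamma|\cdot|}*e^{-\beta d}\le Ce^{-\min\{\beta,\gamma\}d},
\end{equation}
with $C$ independent of the set. To see this, use $d(\tau)\geq d(t)-|t-\tau|$ for $|t-\tau|\le d(t)$ and $d(\tau)\geq0$ elsewhere. Also $k*\chi\asymp e^{-a|\cdot|}*\chi$ when $\log\chi$ is Lipschitz, with constants depending only on the Lipschitz constant.

\begin{lem}\label{two}
There are $\delta_0,\eps>0$ such that every profile has $\sup w\geq2\delta_0$ and, with $E=\{w\geq\delta_0\}$ and $d=\operatorname{dist}(\cdot,E)$,
\begin{equation}\label{twosided}
w\asymp\Psi(d),\qquad
\begin{cases}F\le Ce^{-(\kappa+\eps)d}&\text{if }\alpha<2,\\ g\le Ce^{-(a+\eps)d},\quad z\asymp e^{-ad}&\text{if }\alpha\geq2.\end{cases}
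\end{equation}
All constants depend only on $N,\alpha,\mu$.
\end{lem}

\begin{proof}
Let $M$ bound all profiles, and let $J=M^{p-1}G*k$, so that $w\le J*w^p$. Fix $0<\beta<\min\{a,\kappa\}$, put $\Gamma=\int Je^{\beta|t|}$ and choose $\delta_0$ with $(2\delta_0)^{p-1}\Gamma\le\frac12$. If $\sup w\le2\delta_0$, then $\sup w\le\frac12\sup w$, which is absurd.

For $\eta>0$ the function $\varrho=e^{-\beta d}+\eta$ satisfies $J*\varrho\le\Gamma\varrho$, and $w^p\le\delta_0^{p-1}w+M^p\varrho$. Hence $\sup w/\varrho\le2\Gamma M^p$. Letting $\eta\to0$ gives $w\le Ce^{-\beta d}$.

By \eqref{conv}, such a bound with exponent $\beta$ implies the bound with any exponent less than
$$
\min\big\{\kappa,\ (p-1)\beta+\min\{a,p\beta\}\big\}.
$$
This number exceeds $\beta$ when $0<\beta<\lambda$. So the bound holds for every $\beta<\lambda$.

If $\alpha<2$, then $(p-1)\kappa+\min\{a,p\kappa\}>\kappa$. This gives the bound on $F$, and then $w\le Ce^{-\kappa d}$. The lower bound follows from $|w'|<\kappa w$.

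If $\alpha\geq2$, then $p\lambda>a$. This gives the bound on $g$ and $z\le Ce^{-ad}$. The reverse inequality holds because $g\geq c$ near $E$. Put $\tilde w=G*(e^{-ad}\Psi(d)^{p-1})$. Then $\tilde w\asymp\Psi(d)$. For $\alpha>2$ this follows from \eqref{conv}. For $\alpha=2$ the integrand is $(1+d)^{\frac1{2-p}-1}e^{-\kappa d}$. The upper bound is then obtained by splitting at $|t-\tau|=2d(t)+1$, and the lower bound by integrating along the segment from $t$ to a nearest point of $E$.

Thus $-\tilde w''+\kappa^2\tilde w=\tilde z\tilde w^{p-1}$ with $\tilde z\asymp z$. Let $r=w/\tilde w$ and $\omega=\tilde w^2r'$. We have
$$
\omega'=w\tilde w(\tilde z\tilde w^{p-2}-zw^{p-2}),
$$
which is positive where $r>C_1$, for a universal $C_1$. Suppose $r(t_0)>C_1$. After a reflection we may assume $\omega(t_0)\geq0$. Then $r$ and $\omega$ increase on $(t_0,\infty)$, and $r\to\infty$ because $\tilde w$ is bounded. It follows that $\tilde w\to0$ and $\omega\le2\kappa w\tilde w\to0$, a contradiction. So $w\le C_1\tilde w$. The same argument gives $\tilde w\le Cw$.
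\end{proof}

\begin{lem}\label{dich}
If $\inf w>0$, then $H(w)\le-c(\inf w)^2$ with a universal $c>0$. If $\inf w=0$, then $H(w)=0$ and $w\asymp\Psi(|t|)$, with constants depending on $w$.
\end{lem}

\begin{proof}
Choose $R$ so that $k(r+R)\le\eta k(r)$ for all $r>0$, where $\eta=(p-1)/2$. Suppose $w(0)=\min_{[-R,R]}w$. Restricting $\Pi(0)$ to $0<\sigma<R$ gives $\Pi(0)\geq(1-\eta)g(0)\int_{-\infty}^0kg$. The same holds for the other half line, so $\Pi(0)\geq\frac{1-\eta}{2}z(0)g(0)$. Also $w'(0)=0$, and $z(0)g(0)\le\kappa^2w(0)^2$ since $w''(0)\geq0$. Therefore
\begin{equation}\label{Rmin}
H(w)\le-\frac{p-1}{4p}\kappa^2w(0)^2 .
\end{equation}
Passing to a limit of translates along a minimizing sequence, we get the first claim, and $H=0$ when $\inf w=0$.

Let $H=0$. A very long bounded component of $\R\setminus E$ would contain a very small minimum of $w$, by \eqref{twosided}. This minimum would be at distance more than $R$ from $E$, contradicting \eqref{Rmin}. So the bounded components have bounded length. If $E$ were unbounded, some limit of translates of $w$ would have positive infimum and zero energy, which is impossible. Hence $E$ is bounded, and \eqref{twosided} applies.
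\end{proof}

We call the profiles with $\inf w=0$ \emph{decaying}.

\begin{lem}\label{slope}
For a decaying profile, $y=w'/w$ satisfies $|y|<\lambda$ and $y(t)\to\mp\lambda$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
If $\alpha\le2$, then $Z\to0$ at infinity by \eqref{twosided}, and the claim follows from \eqref{AB}.

Let $\alpha>2$. Log-concavity gives $|k'|\le ak$, hence $|z'|\le az$. Dominated convergence gives $z'/z\to\mp a$. Differentiating $w=G*F$ we find
$$
y=\frac{G*\big(F\,[(p-1)y+z'/z]\big)}{G*F}.
$$
So $\sup|y|\le a/(2-p)=\lambda$, and equality at a point would make $y$ constant. The averaging kernel here is at most $Ce^{-(\kappa-\lambda)|t-\tau|}$. Hence $\limsup y\le(p-1)\limsup y-a$ as $t\to+\infty$, which means $y\to-\lambda$. The other end is symmetric.
\end{proof}

\subsection{Existence and uniqueness of extremal functions}
For a bounded positive $C^1$ function $\chi$, define the averaging operators
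$$
P_\chi f=\frac{k*(\chi f)}{k*\chi},\qquad Q_\chi f=\frac{G*(\chi f)}{G*\chi}.
$$

\begin{lem}\label{mono}
Let $f$ be bounded and nondecreasing. Then $(Q_\chi f)'>0$ unless $f$ is constant. If $|\chi'|\le(N-a)\chi$, then $P_\chi f$ is nondecreasing.
\end{lem}

\begin{proof}
The derivative $(Q_\chi f)'(t)$ is a positive multiple of the average of $f$ over $(t,\infty)$ minus its average over $(-\infty,t)$, both with weight $e^{-\kappa|t-\cdot|}\chi$. This proves the first claim.

For the second it suffices to treat $f=\one_{(0,\infty)}$. So we must show that $z_+/z_-$ is nondecreasing, where $z_\pm=k*(\chi\one_{\{\pm t>0\}})$. If $s\geq1$, log-concavity makes $k(t-\sigma)/k(t-\tau)$ nondecreasing in $t$ for $\tau<\sigma$, and the claim follows.

Let $s<1$ and $|x|=e^t<1$. Then $e^{-at}z_\mp(t)$ is the integral of $|x-y|^{-\mu}|y|^{a-N}\chi(\log|y|)$ over $|y|<1$ and over $|y|>1$ respectively. The first is a convolution of radially nonincreasing functions, so it is nonincreasing in $|x|$. The second is radial and subharmonic in the unit ball, since $\mu>N-2$, so it is nondecreasing. This proves the claim for $t<0$. For $t>0$ apply it to $\chi(-\cdot)$.
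\end{proof}

Fix decaying profiles $w_1,w_2$ and $\tau\in\R$. For $0\le\sigma\le1$ put $g_\sigma=g_1(\cdot-\tau)^\sigma g_2^{1-\sigma}$ and $F_\sigma=F_1(\cdot-\tau)^\sigma F_2^{1-\sigma}$, where $g_i,F_i$ belong to $w_i$. Define
$$
P=\int_0^1P_{g_\sigma}d\sigma,\qquad Q=\int_0^1Q_{F_\sigma}d\sigma,\qquad\Lambda_\tau=Q\big((p-1)I+pP\big).
$$
The function $f_\tau=\log\big(w_1(\cdot-\tau)/w_2\big)$ is bounded by Lemma \ref{dich}. Differentiating $\log(k*g_\sigma)$ and $\log(G*F_\sigma)$ in $\sigma$ shows that $f_\tau=\Lambda_\tau f_\tau$.

Since $|g_\sigma'|\le p\kappa g_\sigma\le(N-a)g_\sigma$, Lemma \ref{mono} applies. Also $\Lambda_\tau1=2p-1\neq1$. Hence
\begin{equation}\label{strong}
\text{a bounded nondecreasing solution of }f=\Lambda_\tau f\text{ satisfies }f\equiv0\text{ or }f'>0 .
\end{equation}

\begin{lem}\label{tail}
Let $t_-=\min\{0,\tau\}$ and $t_+=\max\{0,\tau\}$. There is $R$, independent of $\tau$, such that a bounded solution of $f=\Lambda_\tau f$ which is nondecreasing on $[t_--R,t_++R]$ is nondecreasing on $\R$.
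\end{lem}

\begin{proof}
We have $w_i\asymp\Psi(|t|)$ and $z_i\asymp e^{-\min\{a,p\lambda\}|t|}$, with an extra factor $1+|t|$ in $z_i$ if $a=p\lambda$. So, uniformly in $\sigma$ and $\tau$, each $\chi\in\{g_\sigma,F_\sigma\}$ satisfies
$$
\chi(t+r)\le Ce^{-\gamma r}\chi(t)\qquad(t\geq t_+,\ r\geq0)
$$
with some $\gamma>0$. We can take $\gamma>\kappa$ for $F_\sigma$ if $\alpha<2$, and $\gamma>a$ for $g_\sigma$ if $\alpha\geq2$.

Let $I_R^+=\one_{(t_++R,\infty)}$ and $I_R^-=\one_{(-\infty,t_--R)}$. Below, $o(1)$ is as $R\to\infty$, uniformly in $\tau$. At $t=t_++R/2$, the numerators of $P_\chi I_R^+$ and $Q_\chi I_R^+$ are $o(\chi(t))$, and the denominators are at least $c\chi(t)$. By monotonicity,
$$
PI_R^++QI_R^+=o(1)\quad\text{on }(-\infty,t_++R/2].
$$
If $\alpha\geq2$, then \eqref{conv} gives $k*(g_\sigma I_R^+)\le o(1)g_\sigma(t_+)e^{-a|t-t_+|}\le o(1)\,k*g_\sigma$. So $PI_R^+=o(1)$ on all of $\R$. If $\alpha<2$, the same argument gives $QI_R^+=o(1)$ on $\R$.

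In both cases $PI_R^+\le I^+_{R/2}+o(1)$. It follows that $\Lambda_\tau I_R^+=o(1)$ on $(-\infty,t_+]$ and $\Lambda_\tau I_R^+\le\theta+o(1)$ on $\R$. Here $\theta=0$ if $\alpha<2$, and $\theta=p-1<1$ if $\alpha\geq2$. The reflected estimates hold for $I_R^-$.

Define $\bar f=f$ on $[t_--R,t_++R]$, $\bar f(t)=\max_{[t_++R,t]}f$ to the right of this interval, and $\bar f(t)=\min_{[t,t_--R]}f$ to the left of it. Then $\bar f$ is nondecreasing. The function $e=\bar f-f$ satisfies $-DI_R^-\le e\le DI_R^+$ with $D=|e|_\infty$. Since $\Lambda_\tau\bar f$ is nondecreasing, for $t_++R\le t<t'$ we have
$$
f(t)-f(t')\le\Lambda_\tau e(t')-\Lambda_\tau e(t)\le D\big(\Lambda_\tau I_R^+(t')+\Lambda_\tau I_R^-(t)\big)\le(\theta+o(1))D .
$$
The same bound holds on the left. Thus $D\le(\theta+o(1))D$, and $D=0$ for large $R$.
\end{proof}

\begin{lem}\label{uniq}
There is a decaying profile $W$, unique up to translation, and it can be taken even. The function $Y=W'/W$ satisfies $Y'<0$. Every solution of the linearization of \eqref{1d} at $W$ with $|\phi|\le CW$ is a multiple of $W'$.
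\end{lem}

\begin{proof}
Consider
\begin{equation}\label{Sigma}
\Sigma=\inf_{w\in H^1(\R)\setminus\{0\}}\frac{\int(w'^2+\kappa^2w^2)}{\big(\int|w|^p\,k*|w|^p\big)^{1/p}} .
\end{equation}
By rearrangement there is a minimizing sequence of even functions, nonincreasing in $|t|$ and bounded in $H^1$, with denominator $1$. They are bounded by $C\min\{1,|t|^{-1/2}\}$. Since $2p>2$, a subsequence converges in $L^{2p}$, and the denominator passes to the limit by Young's inequality. A multiple $W$ of the limit satisfies $W=G*((k*W^p)W^{p-1})$. So it is an even decaying profile.

Let $w_1,w_2$ be decaying profiles. We have $f_\tau'=y_1(\cdot-\tau)-y_2$. By Lemma \ref{slope}, $f_\tau'>0$ on $[-R,\tau+R]$ for large $\tau$, and $f_\tau'(0)<0$ for very negative $\tau$. By Lemma \ref{tail}, there is a least $\tau_*$ such that $f_\tau$ is nondecreasing for all $\tau\geq\tau_*$. If $f_{\tau_*}'>0$, then $f'_\tau>0$ on $[t_--R,t_++R]$ for all $\tau$ near $\tau_*$. By Lemma \ref{tail} this contradicts the choice of $\tau_*$. So $f_{\tau_*}\equiv0$ by \eqref{strong}, which proves uniqueness.

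For $w_1=w_2=W$ we must have $\tau_*=0$, so $Y$ is nonincreasing. The linearized equation for $\phi=Wf$, with $f$ bounded, is $f=\Lambda_0f$. It is solved by $Y$, so $Y'<0$ by \eqref{strong}. Let $f$ be any bounded solution. By Lemma \ref{tail}, $f-cY$ is nondecreasing for large $c$. At the least such $c$, Lemma \ref{tail} and \eqref{strong} give $f-cY\equiv0$ as before.
\end{proof}

{\flushleft\bf Proof of Theorem \ref{T1}.}
Put $U(x)=|x|^{-\kappa}W(\log|x|)$. Symmetry and the two alternatives follow from Lemmas \ref{sym}, \ref{apriori} and \ref{uniq}. The Kelvin invariance is the evenness of $W$. The behavior at the origin follows from $W\asymp\Psi(|t|)$ and \eqref{ids}.

By the P\'olya-Szeg\H{o} inequality and the rearrangement inequality of \cite{BLL}, the infimum \eqref{min} can be taken over radial functions. Hence $S_{\alpha,\mu}=\omega_{N-1}^{1-1/p}\Sigma$, and a multiple of $U$ attains it. If $u$ is any minimizer, a multiple of $|u|$ is a weak solution of \eqref{eq}. Away from the origin the exponent $p<\frac{2N-\mu}{N-2}$ is subcritical. So the usual bootstrap and the maximum principle make this multiple a positive solution, and $u$ has one sign. Singular solutions are not in $L^{2N/(N-2)}$, so alternative $(1)$ applies.\hfill$\Box$

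\medskip
For $0<p<1$, wide bumps in \eqref{Sigma} give $\Sigma=0$. For $p=1$, the Fourier transform gives $\Sigma=\kappa^2/\bar k$ and shows that it is not attained. So \eqref{min} has no minimizer in these cases.

\section{The singular case}

By Lemma \ref{sym}, the singular solutions correspond to the profiles with positive infimum. This includes $\alpha=0$, and so do all the results above on profiles.

\subsection{Solutions with small necksize}
By Lemmas \ref{apriori} and \ref{dich}, a sequence of profiles has $\inf w\to0$ if and only if $H(w)\to0$. We consider such a sequence, with $H<0$, and omit its index. The symbol $o(1)$ refers to this sequence.

Any translates of $w$ by points of $E$ converge, along a subsequence, to a translate of $W$. Recall that $W'\neq0$ off the origin and $W''(0)<0$. So eventually each component of $E$ is an interval of bounded length with exactly one critical point, which we call a \emph{center}. Since $\inf w>0$, the function $d$ is bounded, and the centers form a sequence $(t_n)_{n\in\mathbb Z}$. Uniformly in $n$,
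$$
w_n:=w(t_n+\cdot)\to W\ \text{ in }C^2_{loc},\qquad \ell_n:=t_{n+1}-t_n\to\infty .
$$
From now on $d$ is the distance to the centers, which does not affect \eqref{twosided}. With $\nu=\min\{a,\kappa\}$ and some $0<\eps<\nu$, Lemma \ref{two} gives
\begin{equation}\label{nu}
w\le Ce^{-\nu d},\qquad F+g\le Ce^{-(\nu+\eps)d}.
\end{equation}

\begin{lem}\label{gap}
There is $c_*>0$ such that $H(w)=-(c_*+o(1))e^{-\nu\ell_n}$, uniformly in $n$.
\end{lem}

\begin{proof}
Write $\ell=\ell_n$, and let $F,g,z$ belong to $w_n$. Evaluate \eqref{H} at $\ell/2$ and use \eqref{AB}:
\begin{equation}\label{Hform}
-e^{\nu\ell}H=\int_{-\infty}^{\ell/2}\int_{-\ell/2}^{\infty}\mathcal I(\tau,\sigma)\,d\sigma d\tau-\frac{e^{\nu\ell}}{p}(zg)(\ell/2),
\end{equation}
where
$$
\mathcal I=e^{\nu\ell}\Big[\frac12e^{-\kappa(\ell+\sigma-\tau)}F(\tau)F(\ell+\sigma)+\frac1p|k'(\ell+\sigma-\tau)|g(\tau)g(\ell+\sigma)\Big].
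$$
By \eqref{nu}, the last term of \eqref{Hform} and the contribution of $\ell+\sigma-\tau\le1$ are $O(e^{-\eps\ell/2})$. Elsewhere $\mathcal I\le Ce^{-\eps(|\tau|+|\sigma|)}$. Pointwise, $\mathcal I$ tends to
$$
\mathcal I_\infty=e^{\nu(\tau-\sigma)}\big[c_1F_W(\tau)F_W(\sigma)+c_2g_W(\tau)g_W(\sigma)\big].
$$
Here $c_1=\frac12$ if $\kappa\le a$, $c_2=a\omega_{N-1}/p$ if $a\le\kappa$, and these constants vanish otherwise. Take $c_*=\iint\mathcal I_\infty$.
\end{proof}

\begin{lem}\label{rigid}
Let $w,\tilde w$ be two such sequences, with any labeling of their centers. Suppose that $H(w)=H(\tilde w)$, or that $\ell_n=\tilde\ell_n$ for all $n$. Then eventually $w_0=\tilde w_0$.
\end{lem}

\begin{proof}
By Lemma \ref{gap}, all $\ell_n$ and $\tilde\ell_n$ equal $L+o(1)$ for some $L\to\infty$. Put
$$
f_n=\log\frac{\tilde w_n}{w_n},\qquad\zeta_n=\log\frac{\tilde z_n}{z_n},\qquad\chi_n=\log\frac{\tilde F_n}{F_n}=(p-1)f_n+\zeta_n,\qquad\delta_n=\tilde\ell_n-\ell_n .
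$$
Let $I_n=[-\ell_{n-1}/2,\ell_n/2]$, $S=\sup_n\sup_{I_n}|f_n|$, $\Delta=\sup_n|\delta_n|$ and $\E=S+\Delta$. Then $\Delta\to0$, and $S\le C$ by \eqref{twosided}. Suppose $\E>0$ along a subsequence. We show that $\E=o(\E)$.

We have $\tilde w_n(\ell_n+t)=\tilde w_{n+1}(t-\delta_n)$. So for each $h\in\{f,\zeta,\chi\}$,
\begin{equation}\label{shift}
|h_n(\ell_n+t)-h_{n+1}(t)|\le C\Delta\qquad(t\in\R).
\end{equation}
The equation gives
\begin{equation}\label{ratio}
e^{\zeta_n}=P_{g_n}e^{pf_n},\qquad e^{f_n}=Q_{F_n}e^{\chi_n}.
\end{equation}
Since $w,z\geq e^{-CL}$, the kernels of these operators are at most $e^{CL}k$ and $e^{CL}G$. Hence there is a fixed $M$ such that, for every fixed $C$,
\begin{equation}\label{far}
(P_{g_n}+Q_{F_n})\big(e^{C|\cdot|/L}\one_{\{|\cdot|>ML\}}\big)=o(1)\quad\text{on }[-L,L].
\end{equation}
By \eqref{shift}, $|f_n|\le C\E(1+|t|/L)$. By \eqref{ratio}, \eqref{far} and Jensen's inequality, $|\zeta_n|\le C\E$ on $I_n$. Then \eqref{shift} gives the same global bound for $\zeta_n$ as for $f_n$. Therefore
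\begin{equation}\label{dom}
|e^{f_n}-1|+|e^{pf_n}-1|+|e^{\zeta_n}-1|+|e^{\chi_n}-1|\le C\E e^{C|t|/L}.
\end{equation}

\emph{Step 1: the centers.} For any choice of $n$, the functions $(\tilde w_n-w_n)/\E$ are bounded in $C^2_{loc}$, by \eqref{dom} and the equation. By dominated convergence, any limit $\phi$ solves the linearized equation at $W$. It satisfies $|\phi|\le CW$ and $\phi'(0)=0$. Since $W''(0)\neq0$, Lemma \ref{uniq} gives $\phi=0$. Thus $f_n,\zeta_n,\chi_n$ are $o(\E)$ on compact sets, uniformly in $n$.

\emph{Step 2: $\Delta=o(\E)$.} We may assume $H(w)=H(\tilde w)$. Choose $n$ with $|\delta_n|\geq\Delta/2$, and a subsequence with $\delta_n/\E\to\delta$. Write \eqref{Hform} for both $w_n$ and $\tilde w_n$ with the same $\ell=\ell_n$, subtract, and divide by $\E$. By Step 1,
$$
\frac{(\tilde g_n-g_n)(\tau)}{\E}\to0,\qquad
\frac{(\tilde g_n-g_n)(\ell+\sigma)}{\E}=\frac{\tilde g_{n+1}(\sigma-\delta_n)-g_{n+1}(\sigma)}{\E}\to-\delta g_W'(\sigma),
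$$
and likewise for $F$. By \eqref{dom}, the error terms in \eqref{Hform} remain negligible and dominated convergence applies. Now $\int e^{-\nu\sigma}g_W'=\nu\int e^{-\nu\sigma}g_W$, and the same holds for $F_W$. So the limit reads $0=-\delta\nu c_*$, and $\delta=0$.

\emph{Step 3: $S=o(\E)$.} Let $d$ refer to $w_n$. By Steps 1 and 2 and \eqref{shift}, the left side of \eqref{dom} is $o(\E)$ on each set $\{d\le R,\ |t|\le RL\}$ with $R$ fixed. So for every fixed $\eta>0$, and with a larger $C$, it is at most
$$
o(\E)\,e^{\eta d+C|t|/L}\quad\text{on }\R .
$$
Splitting at $|\tau|=3L$ and using \eqref{conv}, we have for $\gamma>0$ and $|t|\le L$
$$
\int e^{-\gamma|t-\tau|}e^{-(\gamma+\eta)d(\tau)+C|\tau|/L}d\tau\le C'e^{-\gamma d(t)} .
$$
If $\alpha<2$, take $\gamma=\kappa$. Then \eqref{twosided} and the second identity in \eqref{ratio} give $f_n=o(\E)$ on $I_n$.

If $\alpha\geq2$, take $\gamma=a$. The first identity in \eqref{ratio} gives $\zeta_n=o(\E)$ on $I_n$. By \eqref{shift}, $|\chi_n|\le(p-1)S+o(\E)$ on $[-ML,ML]$. The second identity, with \eqref{far} and \eqref{dom}, then yields $S\le(p-1)S+o(\E)$. Since $p<2$, again $S=o(\E)$.
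\end{proof}

{\flushleft\bf Proof of Theorem \ref{T2}.}
Apply Lemma \ref{rigid} to a profile and the same profile with relabeled centers, and then to a profile and its reflection. We obtain $\eps_0>0$ such that every profile with $-\eps_0<H<0$ is periodic and even about its centers. Its least period is the distance between consecutive centers. By the second case of the lemma, this period determines it up to translation. The period tends to infinity as the necksize tends to zero.

It remains to find such a profile for each large $T$. Minimize the quotient \eqref{Sigma} among $T$-periodic functions, with the integrals taken over one period. By compactness there is a nonnegative minimizer, and a multiple $w^T$ of it is a profile. Using cut-offs of $W$ as test functions, we get
$$
\int_0^T\big(((w^T)')^2+\kappa^2(w^T)^2\big)\le\Sigma^{\frac p{p-1}}+o(1)=\int_\R(W'^2+\kappa^2W^2)+o(1)\qquad(T\to\infty).
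$$
Hence $\min w^T\to0$, and $H(w^T)\to0$. Each center contributes $\int(W'^2+\kappa^2W^2)+o(1)$ to the left side. So there is exactly one center per period, and we translate it to $0$.\hfill$\Box$

\subsection{A criterion for the complete classification}
Let $w_1,w_2$ be profiles with positive infimum. Put
$$
B=\int_0^1(\sigma w_1+(1-\sigma)w_2)^{p-1}d\sigma,\qquad
\mathcal Z=(p-1)\int_0^1(\sigma z_1+(1-\sigma)z_2)(\sigma w_1+(1-\sigma)w_2)^{p-2}d\sigma .
$$
Then $\phi=w_1-w_2$ solves
\begin{equation}\label{lin}
-\phi''+(\kappa^2-\mathcal Z)\phi=B\psi,\qquad\psi=p\,k*(B\phi).
\end{equation}
For $w_1=w_2$ this is the linearized equation. If $p\le2$, the inequalities $\sigma w_1+(1-\sigma)w_2\geq\sigma w_1$ and $\sigma w_1+(1-\sigma)w_2\geq(1-\sigma)w_2$ give
\begin{equation}\label{Zb}
0\le\mathcal Z\le\frac{p-1}{p}(Z_1+Z_2),\qquad\text{and also}\qquad|B'|\le(p-1)\kappa B .
\end{equation}
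Consider the following property.

\medskip
\noindent$(P)$ \emph{For all such $w_1,w_2$, every solution of \eqref{lin} with $|\phi|\le C(1+|t|)$ and $\phi(0)=\phi'(0)=0$ vanishes identically.}
\medskip

We shall use Picone's inequality in this form. For positive $\varphi$ and nonnegative $\chi\in C_c^\infty(I)$, where $I$ is an interval,
\begin{equation}\label{pic}
\int(-\varphi'')\frac{\chi^2}{\varphi}\le\int\chi'^2,\qquad
\int k*(\varphi\one_I)\frac{\chi^2}{\varphi}\geq\int\chi\,k*\chi .
\end{equation}
The second inequality follows by symmetrizing the double integral.

\begin{lem}\label{crit}
If $(P)$ holds, then so does the conclusion of Theorem \ref{T3}.
\end{lem}

\begin{proof}
Let $w$ be a nonconstant profile with positive infimum. By $(P)$ it is determined by its value and derivative at one point. In particular it is even about each critical point. If it has two critical points, it is therefore periodic and strictly monotone between consecutive extrema. Evaluating \eqref{1d} at the extrema gives $\min w<c_0<\max w$.

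Suppose $w$ has at most one critical point. Then it has limits at $\pm\infty$, both equal to $c_0$, and $w-c_0$ has a fixed sign. Put $\varphi=|w-c_0|>0$. Both terms of
$$
F-\kappa^2c_0=z(w^{p-1}-c_0^{p-1})+c_0^{p-1}k*(w^p-c_0^p)
$$
have the sign of $w-c_0$. So for any $\eta>0$, on a half line $I$ far enough out,
$$
-\varphi''+\kappa^2\varphi\geq(1-\eta)\kappa^2\big[(p-1)\varphi+p\bar k^{-1}k*(\varphi\one_I)\big].
$$
Apply \eqref{pic} with wider and wider bumps $\chi$. This gives $1\geq(1-\eta)(2p-1)$, which is false for small $\eta$.

It remains to show that the set $\mathcal C$ of minima of periodic profiles in $(0,c_0)$ is the whole interval. It is nonempty by Theorem \ref{T2}. It is closed in $(0,c_0)$ by compactness and the first part of the proof.

To see that it is open, write $w(t)=v(t/T)$ with $v$ even and $1$-periodic, and consider the map
$$
(v,T)\longmapsto\Big(-T^{-2}v''+\kappa^2v-v^{p-1}\int k(r)v^p(\cdot-r/T)dr,\ \ v(0)\Big).
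$$
Near $w_c$ it is a $C^1$ map from $C^2_{even}(\R/\mathbb Z)\times\R$ to $C_{even}(\R/\mathbb Z)\times\R$, and its derivative is Fredholm of index zero. An element $(\dot v,\dot T)$ of the kernel gives the solution
$$
\phi(t)=\dot v(t/T)-(\dot T/T)\,t\,w_c'(t)
$$
of the linearized equation, with $\phi(0)=\phi'(0)=0$. By $(P)$ we have $\phi=0$, so $\dot T=0$ and $\dot v=0$. The inverse function theorem gives even periodic profiles with any prescribed value $w(0)$ near $c$. This value is critical and less than $c_0$, so it is the minimum.
\end{proof}

\subsection{Even orders}

\begin{lem}\label{even}
If $s$ is an integer and $p\le2$, then $(P)$ holds.
\end{lem}

\begin{proof}
Each operator $-\partial_t^2+\kappa^2-Z_i$ has the positive solution $w_i$, so it is nonnegative. By \eqref{Zb}, $-\partial_t^2+\kappa^2-\mathcal Z$ is nonnegative too. It therefore has a positive solution on $\R$. The logarithmic derivative $\eta$ of this solution satisfies $\eta'+\eta^2=\kappa^2-\mathcal Z$, and hence $|\eta|\le\kappa$. By Lemma \ref{kernel}, \eqref{lin} implies, for some $c>0$,
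\begin{equation}\label{ode}
(\partial_t+\eta)(\partial_t-\eta)\phi=-B\psi,\qquad\prod_{i=0}^{s-1}\big((a+2i)^2-\partial_t^2\big)\psi=cB\phi .
\end{equation}
This system is formally self-adjoint once the first equation is multiplied by a suitable constant. So Lagrange's identity gives a conserved nondegenerate skew form $\Omega$ with constant coefficients in $(\phi,\phi',\psi,\dots,\psi^{(2s-1)})$.

Put $x_1=\phi$, $x_2=\phi'-\eta\phi$ and $x_3=-\psi$. Define $x_4,\dots,x_n$, with $n=2s+2$, by applying the factors $\partial_t\mp(a+2i)$ to $x_3$ in turn. Then \eqref{ode} becomes
\begin{equation}\label{cyc}
x_i'=\eta_ix_i+b_ix_{i+1}\quad(1\le i\le n),\qquad x_{n+1}:=(-1)^{s+1}x_1 .
\end{equation}
The coefficients are bounded and Lipschitz, and $\inf b_i>0$. The solution given in $(P)$ has $|x|\le C(1+|t|)$ and $x_1(0)=x_2(0)=0$. Suppose it is not zero.

For $x\neq0$, let $\Nn^-(x)$ and $\Nn^+(x)$ be the least and the greatest number of sign changes in $(x_1,\dots,x_{n+1})$, over all choices of signs for the vanishing entries among $x_1,\dots,x_n$. Both numbers have the parity of $s+1$. By \eqref{cyc}, a block of vanishing entries takes the sign of the next nonzero entry immediately afterwards, and has alternating signs immediately before. So for every nonzero solution,
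\begin{equation}\label{count}
\Nn^+(x(t'))\le\Nn^-(x(t))\qquad(t<t').
\end{equation}
Our solution has $\Nn^+\geq\Nn^-+2$ at $t=0$. Thus $\Nn^-\le s-1$ or $\Nn^+\geq s+3$ there. The change $x_i(t)\mapsto(-1)^ix_i(-t)$ preserves the form of \eqref{cyc} and turns $\Nn^+$ into $n-\Nn^-$. So we may assume that $x(0)$ lies in the closed symmetric cone
$$
K=\{0\}\cup\{\Nn^-\le s-1\}.
$$
By \eqref{count}, the time-one maps send $K\setminus\{0\}$ into its interior. Their limits are time-one maps of systems of the same type. By compactness there is $\delta>0$ such that, for every solution $y$,
\begin{equation}\label{ball}
y(t)\in K\quad\Longrightarrow\quad\big\{v:|v-y(t+1)|\le\delta|y(t+1)|\big\}\subset K .
\end{equation}

Every nonzero vector with $x_1=\dots=x_s=0$ has $\Nn^+\geq s+1$. Solve backwards from this subspace at times tending to $+\infty$ and pass to the limit. By \eqref{count} we obtain a space $X$ of solutions, of dimension $s+2$, whose nonzero elements never enter $K$. Let $\xi\in X\setminus\{0\}$ and
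$$
r(t)=\sup\{r\geq0:\ x(t)+\sigma\xi(t)\in K\text{ for all }|\sigma|\le r\}.
$$
For $t\geq1$ this number is finite and positive. Put $r=r(t)$ and $y_\pm=x\pm r\xi$, and evaluate all vectors at $t+1$. The balls \eqref{ball} around $x$ and $y_\pm$ do not contain $\pm r\xi$. Hence $\delta|x|\le|y_\pm|\le\delta^{-1}|x|$, and so $r|\xi|\le C|x|$. The balls around $y_\pm$ lie in $K$, so
$$
r(t+1)\geq r+\delta^2|x|/|\xi|\geq(1+c')r
$$
with a fixed $c'>0$. Thus $r(t)$ grows exponentially, and $|\xi(t+1)|\le C|x(t+1)|/r(t)\to0$.

It follows that $\Omega$ vanishes on $X$. This is impossible, because $\Omega$ is nondegenerate and $\dim X>n/2$.
\end{proof}

\subsection{Large weights}

\begin{lem}\label{large}
Fix $N$ and $\mu\neq N-2$. Then $(P)$ holds when $p-1$ is sufficiently small.
\end{lem}

\begin{proof}
Suppose $(P)$ fails along a sequence $p\downarrow1$. By \eqref{Zb} and Lemma \ref{apriori}, $B$ is uniformly bounded, and $\mathcal Z$ and $B'/B$ tend to zero uniformly. Test \eqref{1d} with $\chi^2/w$ and symmetrize as in \eqref{pic}. This gives
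$$
\int(\chi'^2+\kappa^2\chi^2)\geq\int w^{p-1}\chi\;k*(w^{p-1}\chi).
$$
Taking for $\chi$ translates of a wide bump, we find $\sup B^2\le V_*+o(1)$, where $V_*=\kappa^2/\bar k$.

If $a>\kappa$, put $x=\phi$, $J=k$ and $\nu_1=a$. If $a<\kappa$, put $x=\psi$, $J=k_1*G$ and $\nu_1=\min\{a+2,\kappa\}$. In the second case $-\psi''+a^2\psi=pk_1*(B\phi)$, and $\phi$ is recovered from $B\psi$ by a Green function whose decay rate tends to $\kappa$. In both cases $x\not\equiv0$ and $\nu=\min\{a,\kappa\}<\nu_1$. Freezing $B^2=V$ and setting $p=1$ leads to
\begin{equation}\label{frozen}
-x''+\nu^2x=VJ*x,\qquad0\le V\le V_* .
\end{equation}

Let $\tilde J(\zeta)=\int Je^{\zeta t}$ for $|\operatorname{Re}\zeta|<\nu_1$. Then $V_*\tilde J(0)=\nu^2$. So the symbol $D_V(\zeta)=\nu^2-\zeta^2-V\tilde J(\zeta)$ has a unique root $\theta(V)\in[0,\nu]$, which is continuous in $V$. We set $\theta(V)=0$ for $V>V_*$. If $|\operatorname{Re}\zeta|\le\theta$ and $\zeta\neq\pm\theta$, then
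$$
\operatorname{Re}(\nu^2-\zeta^2)>\nu^2-\theta^2=V\tilde J(\theta)\geq V|\tilde J(\zeta)| .
$$
The roots $\pm\theta$ are simple, or form a double root if $\theta=0$. By Hurwitz's theorem and compactness in $V$, there is $\gamma>0$ with $\nu+3\gamma<\nu_1$ such that they are the only roots in $|\operatorname{Re}\zeta|\le\theta(V)+3\gamma$, for all $V\in[0,V_*]$.

In this strip $(\theta^2-\zeta^2)/D_V(\zeta)$ is analytic and equals $1+O(|\zeta|^{-2})$. So it is the transform of a Dirac mass plus a kernel of size $O(e^{-(\theta+2\gamma)|t|})$. Convolving \eqref{frozen} with it shows that every solution of size $O(e^{(\theta+\gamma)|t|})$ satisfies $x''=\theta^2x$.

Return to the sequence, and put
$$
\varrho(t)=\exp\Big|\int_0^t\big(\theta(B^2)+\gamma\big)\Big| .
$$
Since $x$ grows at most linearly, $|x|/\varrho$ attains its maximum at some point $t_p$. Along a subsequence, $t_p\to t_\infty\in[-\infty,\infty]$ and $B(t_p)^2\to V\in[0,V_*]$. Then $B(t_p+\cdot)^2\to V$ locally uniformly.

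The functions $x(t_p+\cdot)/x(t_p)$ are bounded by $\varrho(t_p+\cdot)/\varrho(t_p)\le e^{(\nu+\gamma)|t|}$. By the equation and dominated convergence, a subsequence converges in $C^1_{loc}$ to a solution $x_\infty$ of \eqref{frozen}. It satisfies $x_\infty(0)=1$ and $|x_\infty|\le e^{(\theta+\gamma)|t|}$, where $\theta=\theta(V)$. So $x_\infty''=\theta^2x_\infty$.

If $t_\infty=\pm\infty$, then in fact $|x_\infty|\le e^{\pm(\theta+\gamma)t}$ on all of $\R$, which forces $x_\infty=0$. Let $t_\infty$ be finite. If $a>\kappa$, then $x_\infty$ has a double zero at $-t_\infty$. If $a<\kappa$, then
$$
\frac{\phi(t_p+\cdot)}{B(t_p)x(t_p)}\to G*x_\infty=\frac{x_\infty}{\kappa^2-\theta^2}\quad\text{in }C^1_{loc},
$$
and $x_\infty$ again has a double zero. In every case $x_\infty=0$, a contradiction.
\end{proof}

{\flushleft\bf Proof of Theorem \ref{T3}.}
Under $(C1)$ we have $s=1$ and $k=b^2G$, where $b^2=(N-2)\omega_{N-1}$. The bounded function $h=z-bw$ satisfies $-h''+(\kappa^2+bw^{p-1})h=0$, so $h=0$. Thus the profiles are exactly the bounded positive solutions of $-w''+\kappa^2w=bw^p$, and the conclusion follows from the phase portrait of this equation. In this case $U$ is a multiple of $(1+|x|^{2-\alpha})^{-\frac{N-2}{2-\alpha}}$, the Hardy-Sobolev extremal of Lieb \cite{Lieb}.

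Condition $(C2)$ says that $s$ is an integer and $p\le2$, so Lemmas \ref{even} and \ref{crit} apply. Finally, $p\downarrow1$ as $\alpha\uparrow\frac{N+2-\mu}{2}$. So for $\mu\neq N-2$, Lemmas \ref{large} and \ref{crit} provide $\alpha_0(N,\mu)$. For $\mu=N-2$ we take $\alpha_0=0$. The last assertion of the theorem follows from Theorem \ref{T1}.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AFPY} J. H. Andrade, T. Feng, P. Piccione, M. Yang, Asymptotic behavior of solutions to critical Hartree equations with isolated singularities, arXiv:2505.19021.
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{BG} J. Bochi, N. Gourmelon, Some characterizations of domination, Math. Z. 263 (2009), 221--231.
\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. M. Luttinger, A general rearrangement inequality for multiple integrals, J. Funct. Anal. 17 (1974), 227--237.
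\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{CLO} W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.
\bibitem{CZ} W. Chen, Z. Zha, Extremals and normalized solutions for a critical weighted Choquard equation, arXiv:2611.34285.
\bibitem{HO} Classification of Delaunay-type solutions to higher-order fractional Yamabe equations, preprint, arXiv:2612.27151.
\bibitem{DGY} L. Du, F. Gao, M. Yang, On elliptic equations with Stein-Weiss type convolution parts, Math. Z. 301 (2022); arXiv:1810.11759.
\bibitem{DY} L. Du, M. Yang, Uniqueness and nondegeneracy of solutions for a critical nonlocal equation, Discrete Contin. Dyn. Syst. 39 (2019), 5847--5866.
\bibitem{FY} T. Feng, M. Yang, Classification and nondegeneracy for the critical Hartree equation with an isolated singularity, arXiv:2612.30506.
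\bibitem{FK} R. L. Frank, T. K\"onig, Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent, Anal. PDE 12 (2019), 1101--1113.
\bibitem{GY} G. Gu, Z. Yang, Uniqueness and nondegeneracy for a critical Choquard equation with Hardy potential, arXiv:2611.08146.
\bibitem{K} T. K\"onig, Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation, arXiv:2612.02331.
\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.
\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.
\bibitem{Ma} S. Ma, Uniqueness and classification of positive solutions to Choquard equations, arXiv:2612.45646.
\bibitem{MS} J. Mallet-Paret, H. L. Smith, The Poincar\'e-Bendixson theorem for monotone cyclic feedback systems, J. Dynam. Differential Equations 2 (1990), 367--421.
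\bibitem{SW} E. M. Stein, G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.
\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy, arXiv:2611.05138.
\end{thebibliography}

\end{document}
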